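\documentclass[]{article}

\usepackage{amsmath,amssymb,amsthm,booktabs,mathtools}
\usepackage[letterpaper]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Ebb}{\mathbb{E}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Av}{\mathsf{A}}

\title{The Nonparametric Kiefer--Weiss Test\\ to Within a Bounded Number of Samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The nonparametric Kiefer--Weiss test minimizes a weighted sum of error probabilities among all sequential tests whose expected sample size respects a given budget under every distribution of the data. Its stopping policy is governed by an integer-valued function $m^*$ of the likelihood ratio, so far characterized only through a nonlinear Bellman equation. Here, $m^*$ is determined up to a bounded error, assuming only that the log-likelihood ratio has finite third moments. It is the sum of three terms: the mean time the log-likelihood ratio needs to return to zero, exactly one standard deviation of that time, and an explicit logarithmic correction. The first two terms require only finite variances. From this expansion, a closed-form policy is obtained that matches the optimal cost at the price of a bounded number of additional samples, uniformly over all weights and budgets. The minimax expected sample size for one fixed and one vanishing error probability is found up to a bounded error as well. Finally, the gain over the fixed-sample-size test is shown to be bounded for every fixed weight, but not uniformly in the weight. This settles a question of Fauss, Poor and Zoubir.
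\end{abstract}

\section{Introduction}
\label{sec:introduction}

A sequential test saves observations by stopping as soon as the data permit. For two simple hypotheses, no test saves more than the sequential probability ratio test (SPRT), provided that one of the hypotheses is true \cite{WW}. If neither is, the SPRT can be slower than a fixed-sample-size test (FSST). Kiefer and Weiss \cite{KW} therefore asked for the test with the smallest worst-case expected sample size over a parametric family. Their problem is understood mainly through approximate and asymptotic solutions \cite{Lai,Lorden,Huffman}; see \cite[Section~5.3]{TNB} for a survey.

Fauss, Poor and Zoubir \cite{FPZ} take the worst case over \emph{all} distributions of the data sequence. Their main result \cite[Theorem~4.9]{FPZ} describes the resulting \emph{nonparametric Kiefer--Weiss test} (NPKWT). The test tracks the likelihood ratio $z_t$ and a remaining budget. Whenever the budget is below a level $m^*(z_t)$, a coin toss decides between stopping and raising the budget to that level. The function $m^*$ is defined through the solution of a Bellman equation in two variables. Two heuristic approximations are given in \cite{FPZ}, and the asymptotic form of the policy, the gain over the FSST and the distribution of the stopping time are left open. We are not aware of later work on these questions.

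In this paper, we make the optimal policy explicit. Let $D_0$ be the Kullback--Leibler divergence of the null hypothesis from the alternative, let $\sigma_0^2$ be the null variance of the log-likelihood ratio, and put $n = \log z / D_0$ and $s = \sigma_0/D_0$. Our main result, Theorem~\ref{th:main}, states that, as $z \to \infty$,
\begin{equation*}
	m^*(z) = n + s\sqrt{n} - \Lambda(n) + O(1),
\end{equation*}
where $\Lambda(n) = O(\log n)$ is given in closed form in \eqref{eq:Lambda}. The same holds for $z \to 0$ with the hypotheses interchanged. Theorem~\ref{th:explicit} shows that this formula can replace the Bellman equation at the cost of a bounded number of samples, for all weights and budgets simultaneously. We also determine how much the NPKWT gains over the FSST, and we show that for large budgets its stopping time has infinite variance under at least one hypothesis.

Refined asymptotics are known for the FSST \cite{Strassen} and for sequential tests whose sample size is constrained only under the two hypotheses \cite{LJ,LT}. Stopping at time zero with positive probability is a familiar device in variable-length coding \cite{PPV}, where schemes with finitely many decoding times have second-order terms such as $\sqrt{n \log n}$ \cite{YKE}. Square-root stopping boundaries appear in \cite{Shepp}, and their random walk corrections are studied in \cite{LYA}. Our proof compares the solution with shifted self-similar solutions of the heat equation. We borrow this idea from work on the logarithmic delay of Fisher--KPP fronts \cite{HNRR}, although no result from there is used.

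Section~\ref{sec:notation} fixes notation and assumptions. Section~\ref{sec:problem} recalls the solution in \cite{FPZ} and rewrites it as an obstacle problem. The main results are in Section~\ref{sec:test}, and the comparison with the FSST is in Section~\ref{sec:gain}. A discussion, two examples and an outlook follow in Sections~\ref{sec:discussion} to \ref{sec:conclusion}. Longer proofs are collected in the appendices.

\section{Notation and Assumptions}
\label{sec:notation}

Under $\Hcal_i$, $i \in \{0,1\}$, the observations $X_1, X_2, \ldots$ are i.i.d.\ with distribution $P_i$ and density $p_i$. We assume that $P_0$ and $P_1$ are distinct and mutually absolutely continuous, which follows from the assumptions in \cite{FPZ}. Moment conditions are stated where they are needed. For a weight $z > 0$, let
\begin{equation*}
	\ell \coloneqq \log\frac{p_1(X_1)}{p_0(X_1)}, \qquad z_t \coloneqq z \prod_{j=1}^t \frac{p_1(X_j)}{p_0(X_j)}, \qquad g(z) \coloneqq \min\{1,z\}, \qquad \Av h(z) \coloneqq \Ebb_0\bigl[h(z e^{\ell})\bigr].
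\end{equation*}
The operator $\Av$ always acts on the variable $z$. The divergences $D_0 \coloneqq -\Ebb_0[\ell]$ and $D_1 \coloneqq \Ebb_1[\ell]$ lie in $(0,\infty]$, and $\sigma_i^2$ is the variance of $\ell$ under $\Hcal_i$. We write $x_\pm = \max\{\pm x, 0\}$, and $\phi$ and $\Phi$ are the standard normal density and distribution function. The letter $C$ stands for positive constants that may change from line to line.

If $\sigma_0 < \infty$, we use the normalized quantities
\begin{equation*}
	n \coloneqq \frac{\log z}{D_0}, \qquad s \coloneqq \frac{\sigma_0}{D_0}, \qquad \eta \coloneqq -\frac{\ell + D_0}{\sigma_0}.
\end{equation*}
Expectations involving $\eta$ are taken under $\Hcal_0$. Thus $\Ebb[\eta] = 0$, $\Ebb[\eta^2] = 1$ and $\Ebb[e^{-\sigma_0\eta}] = e^{D_0}$. In particular, $\eta_-$ has moments of all orders. If $\Ebb_0|\ell|^3 < \infty$, we define, for $t \geq 1$,
\begin{equation}
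	\Lambda(t) \coloneqq \kappa \biggl( s^2 \log t + \frac{s}{3}\, \Ebb\biggl[\eta^3 \log\frac{t+\eta^2}{1+\eta^2}\biggr] \biggr), \qquad \kappa \coloneqq \frac{\phi(1)}{2\bigl(\phi(1)+\Phi(-1)\bigr)} \approx 0.302.
	\label{eq:Lambda}
\end{equation}

A stopping policy $\psi = (\psi_0, \psi_1, \ldots)$ specifies the probability $\psi_t(x_1,\ldots,x_t)$ of stopping at time $t$ if the test is still running. Given the data, the stopping time $T$ exceeds $t$ with probability $q_t \coloneqq \prod_{j=0}^t (1-\psi_j)$, and we set $q_{-1} \coloneqq 1$. The Type~I and Type~II error probabilities are denoted by $\alpha$ and $\beta$.

\section{The Problem and Its Bellman Equation}
\label{sec:problem}

Since point masses are among the admissible distributions, the maximum expected sample size is at most $c$ if and only if $\sum_t q_t \leq c$ for every data sequence. We then call the policy \emph{feasible for the budget $c$}. The best terminal decision compares $z_T$ with one and gives the cost $\alpha + z\beta = \Ebb_0[g(z_T)]$; see \cite[Theorems~3.1 and 3.2]{FPZ}. The optimal cost and the cost of the FSST are
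\begin{equation*}
	\rho(z,c) \coloneqq \inf\bigl\{ \Ebb_0[g(z_T)] : \psi \text{ feasible for } c \bigr\}, \qquad \rho_0(z,c) \coloneqq \Av^{\lfloor c \rfloor} g(z).
\end{equation*}
Both are concave in $z$, non-increasing in $c$, and tend to zero as $c \to \infty$. Interchanging the hypotheses gives a cost function $\check\rho$ with $\rho(z,c) = z\check\rho(1/z,c)$. Statements for $z \to 0$ therefore follow from those for $z \to \infty$.

For a measurable function $m$ with values in the positive integers, the \emph{$m$-policy with budget $c$} is defined by $c_0 = c$ and
\begin{equation}
	b_t = \max\{c_t, m(z_t)\}, \qquad \psi_t = 1 - \frac{c_t}{b_t}, \qquad c_{t+1} = b_t - 1.
	\label{eq:policy}
\end{equation}
It is feasible for every $m$, because $q_t c_{t+1} = c - \sum_{j \leq t} q_j$. The following result is our starting point.

\begin{theorem}[{\cite[Lemmas~4.6 and 4.7, Theorem~4.9]{FPZ}}]
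	\label{th:fpz}
	The function $\rho(z,\bullet)$ is convex and affine between consecutive integers. Let $H(z,b) \coloneqq g(z) - \Av\rho(z,b-1)$, let $m^*(z)$ be any measurable choice of an integer maximizer of $H(z,b)/b$ over $b \geq 1$, and let $N(z) \coloneqq m^*(z) g(z)/H(z,m^*(z))$. Then
	\begin{equation}
		\rho(z,c) = \begin{dcases} g(z)\bigl(1 - c/N(z)\bigr), & c \leq m^*(z), \\ \Av\rho(z,c-1), & c \geq m^*(z), \end{dcases}
		\label{eq:bellman}
	\end{equation}
	and the $m^*$-policy is optimal.
\end{theorem}

To keep the paper self-contained, a short direct proof is included in Appendix~\ref{apx:fpz}. All results below hold for every choice of the maximizer.

The cost $\rho(z,\bullet)$ bends away from a straight line so gently that estimates of $\rho$ do not locate $m^*$ well. We therefore work with the intercepts of its linear pieces. For integers $k$, define
\begin{equation*}
	R_k \coloneqq \rho(\bullet,k), \qquad u_k \coloneqq R_{k-1} - R_k, \qquad V_k \coloneqq R_k + k u_k, \qquad S_k \coloneqq \Av R_{k-1}.
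\end{equation*}

\begin{lemma}
	\label{lm:obstacle}
	The sequence $(V_k)_{k \geq 1}$ is non-increasing, and $R_k \leq V_k \leq V_1 = g$. For $k \geq 1$ and $c \geq 0$,
	\begin{equation}
		V_k - c u_k \leq \rho(\bullet,c), \qquad R_k = \sum_{j > k} \frac{k V_j}{j(j-1)}, \qquad R_k \leq S_k \leq R_{k-1} \leq R_k + \frac{V_k}{k}.
		\label{eq:basic}
	\end{equation}
	For $k \geq 2$,
	\begin{equation}
		V_k = \min\{g, \hat V_k\}, \qquad \text{where} \quad \hat V_k \coloneqq \Av(V_{k-1} + u_{k-1}) = \frac{k\,\Av V_{k-1} - S_k}{k-1}.
		\label{eq:obstacle}
	\end{equation}
	Moreover, $\hat V_k(z) > g(z)$ implies $m^*(z) \geq k$, and $V_k(z) < g(z)$ implies $m^*(z) < k$.
\end{lemma}

\begin{proof}
	The line $c \mapsto V_k - cu_k$ extends the $k$th piece of a convex function. This gives the monotonicity and the first claim in \eqref{eq:basic}. The series telescopes, since $V_j/(j(j-1)) = R_{j-1}/(j-1) - R_j/j$. Taking one sample and continuing optimally shows $R_k \leq S_k$, Jensen's inequality gives $S_k \leq R_{k-1}$, and $ku_k \leq V_k$.

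	Similarly, $\hat V_k$ is the intercept of the piece of $b \mapsto \Av\rho(z,b-1)$ over $[k-1,k]$. It is therefore non-increasing in $k$, and
	\begin{equation*}
		g(z) - \hat V_k(z) = k(k-1)\biggl( \frac{H(z,k-1)}{k-1} - \frac{H(z,k)}{k} \biggr).
	\end{equation*}
	If $2 \leq k \leq m^*$, then $\hat V_k \geq \hat V_{m^*} \geq g = V_k$. If $k > m^*$, then $\hat V_k = V_k \leq g$ by \eqref{eq:bellman}. The remaining claims follow from these two cases.
\end{proof}

Two rough bounds hold without any moment condition.

\begin{lemma}
	\label{lm:rough}
	For integers $k \geq 0$, it holds that $R_k(z) \geq \rho_0(z,k)/(k+1)$. The function $m^*$ is bounded on compact subsets of $(0,\infty)$, and $\limsup_{z \to \infty} m^*(z)/\log z \leq 1/D_0$.
\end{lemma}

\begin{proof}
	A policy feasible for $k$ satisfies $(k+1)q_k \leq k$. Since $g(z_t)$ is a supermartingale under $\Hcal_0$, its cost is at least $\Ebb_0[(1-q_k) g(z_k)] \geq \rho_0(z,k)/(k+1)$. Next, $H(z,b) \geq g(z) - \rho_0(z,b)$ gives
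	\begin{equation*}
		m^*(z) \leq N(z) \leq \frac{b\,g(z)}{g(z) - \rho_0(z,b)}
	\end{equation*}
	for every integer $b$ for which the denominator is positive. On a compact set, one large $b$ serves for all $z$. For $z \to \infty$, take $b = \lceil \log z / d \rceil$ with $0 < d < D_0$. Then $\rho_0(z,b) \to 0$ by the law of large numbers.
\end{proof}

\section{The Optimal Stopping Policy}
\label{sec:test}

We first show that $V_k$ is close to a self-similar profile. The expansion of $m^*$ and the closed-form policy are then derived from this fact.

\subsection{The Limiting Profile}

The natural space variable is $y = (k-n)/s$, the standardized excess of the budget $k$ over $n$. Taking one sample turns $(k,y)$ into $(k-1,y+\eta)$.

\begin{lemma}
	\label{lm:apriori}
	Let $\sigma_0 < \infty$ and $\bar n \coloneqq \max\{n,k\}$. For all sufficiently large $k$ and all $z > 0$,
	\begin{equation*}
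		V_k \leq C e^{-y/\sqrt{k}} \qquad \text{and} \qquad 1 - R_k \geq \frac{k}{\bar n}\bigl(1 - C \bar n^{-2/5}\bigr).
	\end{equation*}
\end{lemma}

The proof is in Appendix~\ref{apx:apriori}. To state the sharp estimate, let $\omega(v) \coloneqq (1+v_+)^{-6}$ and
\begin{equation*}
	\Psi(v) \coloneqq \begin{dcases} 1, & v \leq 1, \\ v e^{(1-v^2)/2}, & v \geq 1, \end{dcases}
	\qquad
	f(v) \coloneqq \int_v^\infty \Psi(x)\,\mathrm{d}x = \begin{dcases} 2-v, & v \leq 1, \\ e^{(1-v^2)/2}, & v \geq 1. \end{dcases}
\end{equation*}
We treat two sets of assumptions in parallel:
\begin{align*}
	&\text{Case I:} && \sigma_0 < \infty, && \Lambda_* \coloneqq 0, && e_k \coloneqq k^{-1/3} + \Ebb\bigl[\eta^2 \min\{1, |\eta|/\sqrt{k}\}\bigr]; \\
	&\text{Case II:} && \Ebb_0|\ell|^3 < \infty, && \Lambda_* \coloneqq \Lambda, && e_k \coloneqq k^{-3/4} + \Ebb\bigl[\eta^4/(k+\eta^2)\bigr].
\end{align*}
Let $\Sigma_n \coloneqq \sum_{1 \leq j \leq n} e_j/\sqrt{j}$. In Case~I we have $\Sigma_n = o(\sqrt{n})$, and $\Sigma_n = O(n^{1/6})$ if the third moment is finite. In Case~II we have $\Sigma_n = O(1)$, because $\int_0^\infty t^{-1/2}\eta^4/(t+\eta^2)\,\mathrm{d}t = \pi|\eta|^3$.

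\begin{lemma}
	\label{lm:profile}
	In both cases, as $z \to \infty$,
	\begin{equation}
		m^*(z) = n + s\sqrt{n} - \Lambda_*(n) + O(\Sigma_n).
		\label{eq:m_general}
	\end{equation}
	Uniformly over integers $n \leq k \leq n + n^{3/5}$, with $v_k \coloneqq (k - n + \Lambda_*(n))/(s\sqrt{n})$,
	\begin{equation}
		V_k = \Psi(v_k) + O\Bigl(\frac{\Sigma_n}{\sqrt{n}}\,\omega(v_k)\Bigr), \qquad R_k = \frac{s}{\sqrt{n}} f(v_k) + O\Bigl(\frac{\Sigma_n}{n}\Bigr).
		\label{eq:profile}
	\end{equation}
	In Case~II, moreover, $V_{m^*+J} = 1 - O(1/n)$ for every fixed integer $J \geq 0$.
\end{lemma}

Lemma~\ref{lm:profile} is the technical core of the paper. Its proof occupies Appendix~\ref{apx:profile}.

\subsection{Expansion of the Optimal Policy}

Our main result identifies the two functions that Theorem~\ref{th:fpz} leaves implicit.

\begin{theorem}
	\label{th:main}
	The function $m^*$ in the optimal policy and the function $N$ in the optimal cost \eqref{eq:bellman} behave as follows for $z \to \infty$.
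	\begin{enumerate}
		\item If $\sigma_0 < \infty$, then
		\begin{equation*}
			m^*(z) = n + s\sqrt{n} + o(\sqrt{n}), \qquad N(z) = n + 2s\sqrt{n} + o(\sqrt{n}),
		\end{equation*}
		and $\sqrt{n}\,\rho(z, n + vs\sqrt{n}) \to s f(v)$ for every $v \in \Rbb$.
		\item If $\Ebb_0|\ell|^3 < \infty$, then
		\begin{equation*}
			m^*(z) = n + s\sqrt{n} - \Lambda(n) + O(1), \qquad N(z) = n + 2s\sqrt{n} - \Lambda(n) + O(1).
		\end{equation*}
		\item In the second statement, $\Lambda(n)$ can be replaced by a constant multiple of $\log n$ if and only if $\Ebb_0[|\ell|^3\log(1+|\ell|)] < \infty$. The constant is then $\kappa(s^2 + s\,\Ebb[\eta^3]/3)$.
	\end{enumerate}
	For $z \to 0$, the expansions of $m^*$ and $N$ hold with the hypotheses interchanged and $1/z$ in place of $z$.
\end{theorem}

\begin{proof}
	The expansions of $m^*$ are \eqref{eq:m_general}. They give $v_{m^*} = 1 + O(\Sigma_n/\sqrt{n})$, so $R_{m^*} = s/\sqrt{n} + O(\Sigma_n/n)$ by \eqref{eq:profile}. The expansions of $N = m^*/(1-R_{m^*})$ follow. The limit of $\sqrt{n}\,\rho$ is obtained from \eqref{eq:profile} for $v \geq 1$ and from \eqref{eq:bellman} for $v < 1$.

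	For the third statement, put $\lambda = \kappa(s^2 + s\,\Ebb[\eta^3]/3)$. Dominated convergence gives $\Lambda(n)/\log n \to \lambda$, so no other constant is possible, and
	\begin{equation*}
		\lambda \log n - \Lambda(n) = \frac{\kappa s}{3}\,\Ebb\biggl[\eta^3 \log\frac{n(1+\eta^2)}{n+\eta^2}\biggr].
	\end{equation*}
	The logarithm on the right increases to $\log(1+\eta^2)$, and $\eta_-$ has all moments. By monotone convergence, the difference is bounded exactly when $\Ebb[\eta_+^3\log(1+\eta^2)] < \infty$.
\end{proof}

\subsection{A Closed-Form Policy}

For $z \geq 1$, let
\begin{equation*}
	\hat m(z) \coloneqq \bigl\lceil n + s\sqrt{n} - \Lambda(1+n) \bigr\rceil.
\end{equation*}
For $z < 1$, let $\hat m(z)$ be the same expression evaluated at $1/z$ with the hypotheses interchanged. The next theorem is not asymptotic: one constant serves for all weights and budgets.

\begin{theorem}
	\label{th:explicit}
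	Assume that $\Ebb_0|\ell|^3$ and $\Ebb_1|\ell|^3$ are finite. There is a constant $B_0$, depending only on $P_0$ and $P_1$, with the following property. For every integer $B \geq B_0$, every $z > 0$ and every $c \geq 0$, the $(\hat m + B)$-policy with budget $c+B$ satisfies
	\begin{equation*}
		\alpha + z\beta \leq \rho(z,c).
	\end{equation*}
\end{theorem}

The proof is in Appendix~\ref{apx:explicit}.

\section{The Gain over the Fixed-Sample-Size Test}
\label{sec:gain}

The first open question in \cite[Section~8]{FPZ} is whether the gain of the NPKWT over the FSST is bounded by a constant number of samples. The inequality printed there, $\rho(z,c) \leq \rho_0(z,c+\Delta)$, holds trivially with $\Delta = 0$; a bound on the gain is the reverse inequality. Accordingly, let
\begin{equation*}
	\Delta(z) \coloneqq \inf\bigl\{ \Delta \geq 0 : \rho(z,c) \geq \rho_0(z,c+\Delta) \text{ for all } c \geq 0 \bigr\}.
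\end{equation*}

\begin{theorem}
	\label{th:gain}
	Let $I \subset (-D_1,D_0)$ be a compact interval that contains zero. There is a constant $\Delta_I$ such that
	\begin{equation}
		\rho(z,c) \geq 2\rho_0(z,c+\Delta_I) \qquad \text{whenever } c > 0 \text{ and } \frac{\log z}{c} \in I.
		\label{eq:gain}
	\end{equation}
	In particular, $\Delta(z) < \infty$ for every $z > 0$. If $D_0 < \infty$, then $\Delta(z) \sim \log z/D_0$ as $z \to \infty$.
\end{theorem}

The proof, in Appendix~\ref{apx:gain}, needs no moment condition for the first two claims.

We now prescribe the error probabilities. Let $c^*(\alpha,\beta)$ be the infimum of the maximum expected sample size over all tests with error probabilities at most $\alpha$ and $\beta$. Let $k^*(\alpha,\beta)$ be the smallest sample size of an FSST that meets the same bounds.

\begin{corollary}
	\label{cor:stein}
	The difference $k^*(\alpha,\alpha) - c^*(\alpha,\alpha)$ is bounded over $\alpha \in (0,1)$. If instead $\alpha \in (0,1)$ is fixed, $\beta \to 0$ and $\nu \coloneqq \log(1/\beta)/D_0$, then
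	\begin{equation*}
		c^*(\alpha,\beta) = \begin{dcases}
			(1-\alpha)\bigl(\nu + 2s\sqrt{\nu}\bigr) + o(\sqrt{\nu}), & \text{if } \sigma_0 < \infty, \\
			(1-\alpha)\Bigl(\nu + 2s\sqrt{\nu} - \Lambda(\nu) - \frac{\log\nu}{D_0}\Bigr) + O(1), & \text{if } \Ebb_0|\ell|^3 < \infty.
		\end{dcases}
	\end{equation*}
\end{corollary}

\begin{proof}
	Suppose that a test with budget $c > 0$ has both error probabilities at most $\alpha$. Then $2\alpha \geq \rho(1,c) \geq 2\rho_0(1,c+\Delta_{\{0\}})$, so $k^*(\alpha,\alpha) \leq c + \Delta_{\{0\}}$. Since $c^* \leq k^*$, the first claim follows.

	For the second claim, convexity and \eqref{eq:bellman} show that every admissible test satisfies $\alpha + z\beta \geq 1 - c/N(z)$ for all $z \geq 1$. The choice $z = 1/(\beta\nu)$ gives $c \geq (1-\alpha)N(z) - O(1)$, and Theorem~\ref{th:main} yields both lower bounds.

	For the upper bounds, run the NPKWT with a large weight $z$ and budget $c = (1-\alpha)N(z)$. This budget is smaller than both $m^*(z)$ and $m^*(z/2)$. Hence the error probabilities $\alpha'$ and $\beta'$ of this test satisfy $\alpha' + z\beta' = \alpha$. Taking $z = 1/\beta$ proves the first expansion. If the third moment is finite, we also use $\alpha' + z\beta'/2 \geq 1 - c/N(z/2)$, which gives
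	\begin{equation*}
		z\beta' \leq 2c\biggl(\frac{1}{N(z/2)} - \frac{1}{N(z)}\biggr) \leq \frac{C}{n}.
	\end{equation*}
	With this $C$ and $z = 2C/(\beta\nu)$, we obtain $\beta' \leq \beta$ for small $\beta$. This proves the second expansion.
\end{proof}

\section{Discussion}
\label{sec:discussion}

Under $\Hcal_0$, the time that the log-likelihood ratio needs to fall from $\log z$ to zero has asymptotic mean $n$ and standard deviation $s\sqrt{n}$. Theorem~\ref{th:main} thus says that continuing with certainty is optimal once the budget covers the mean plus one standard deviation. The coefficient is one because the limiting profile $v e^{-v^2/2}$, a rescaled Brownian first-passage density, has its maximum at $v = 1$. Some further remarks are in order.

\begin{itemize}
	\item For large $z$, the approximate lower bound in \cite[Approximation~6.2]{FPZ} equals $n - s^2$. Theorem~\ref{th:main} confirms that it is eventually a lower bound and that it is correct to first order. Its error, however, grows like $s\sqrt{n}$.

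	\item For fixed $\alpha$, the FSST needs $\nu - s\Phi^{-1}(\alpha)\sqrt{\nu} + o(\sqrt{\nu})$ samples \cite{Strassen}. If only the expected sample size under $\Hcal_0$ matters, Wald's lower bound \cite{Wald} is $(1-\alpha)\nu - O(1)$, and an SPRT preceded by a coin toss attains it up to $O(1)$. By Corollary~\ref{cor:stein}, protection against all distributions is free to first order in this regime, and its second-order price is $2(1-\alpha)s\sqrt{\nu}$.

	\item The two regimes in Corollary~\ref{cor:stein} differ sharply. Compared with the FSST, the NPKWT saves a fraction $\alpha$ of the samples when $\alpha$ is fixed, but only a bounded number when the error probabilities are equal.
\end{itemize}

The simulations in \cite{FPZ} contain some very long runs, which the authors cautioned might be affected by numerical issues. A heavy tail is in fact a property of the exact test.

\begin{corollary}
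	\label{cor:tail}
	Let $\sigma_0, \sigma_1 < \infty$ and $c > 0$. For the NPKWT, $t^{1+D_1/D_0}q_t$ converges almost surely under $\Hcal_0$ to a finite limit. For every $z$ and all sufficiently large $c$, this limit is positive with positive probability, and $T$ has infinite variance under at least one hypothesis.
\end{corollary}

\begin{proof}
	By \eqref{eq:policy},
	\begin{equation*}
		q_t = \frac{c}{b_t}\prod_{j<t}\Bigl(1-\frac{1}{b_j}\Bigr), \qquad b_t + t = \max\Bigl\{c, \max_{j \leq t}\bigl(m^*(z_j)+j\bigr)\Bigr\}.
	\end{equation*}
	Under $\Hcal_0$, we have $\log z_t = -D_0t + O(t^{2/3})$ almost surely. By Theorem~\ref{th:main}, $m^*(z_t)$ and hence $b_t$ equal $tD_0/D_1 + O(t^{2/3})$. So the limit exists, and it is positive if all $b_j$ exceed one. Choose $t_1$ such that, with positive probability, $m^*(z_t) \geq 2$ for all $t \geq t_1$. On this event, all $b_j$ exceed one as soon as $c \geq t_1 + 2$. Fatou's lemma now gives $\liminf_t t^{1+D_1/D_0}\Pbb_0[T > t] > 0$. Hence $\Ebb_0[T^2] = \infty$ if $D_1 \leq D_0$. By symmetry, $\Ebb_1[T^2] = \infty$ if $D_0 \leq D_1$.
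\end{proof}

\section{Numerical Examples}
\label{sec:examples}

We evaluate the expansion for the two examples in \cite{FPZ}. For $\mathcal{N}(0,1)$ against $\mathcal{N}(1,1)$, we have $D_0 = 1/2$, $s = 2$ and $\Ebb[\eta^3] = 0$. Thus, as $|\log z| \to \infty$,
\begin{equation*}
	m^*(z) = 2|\log z| + 2\sqrt{2|\log z|} - 4\kappa\log|\log z| + O(1).
\end{equation*}
For Bernoulli$(1/3)$ against Bernoulli$(2/3)$, we have $n = 3\log_2 z$, $s^2 = 8$ and $\Ebb[\eta^3] = -1/\sqrt{2}$. Thus, as $z \to \infty$,
\begin{equation*}
	m^*(z) = n + \sqrt{8n} - \tfrac{22}{3}\kappa\log n + O(1).
\end{equation*}
Table~\ref{tab:bernoulli} compares this formula with the values of $m^*$ that can be read off from \cite[Table~3]{FPZ}. For $t \geq 5$, the remainder stays between about $-7.5$ and $-5.8$. It is not negligible at this scale, which explains why the square-root term is hard to see numerically. The table is only an illustration and is not used in any proof.

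\begin{table}[ht]
	\centering
	\caption{Remainders of the expansion of $m^*(2^t)$ in the Bernoulli example, where $n = 3t$}
	\label{tab:bernoulli}
	\small
	\begin{tabular}{lrrrrrrrrrr}
		\toprule
		$t$ & 3 & 4 & 5 & 6 & 7 & 8 & 9 & 10 & 11 & 12 \\
		\midrule
		$m^*(2^t)$ & 8 & 11 & 14 & 17 & 20 & 25 & 28 & 31 & 34 & 39 \\
		Two terms & $-9.5$ & $-10.8$ & $-12.0$ & $-13.0$ & $-14.0$ & $-12.9$ & $-13.7$ & $-14.5$ & $-15.2$ & $-14.0$ \\
		Three terms & $-4.6$ & $-5.3$ & $-6.0$ & $-6.6$ & $-7.2$ & $-5.8$ & $-6.4$ & $-7.0$ & $-7.5$ & $-6.0$ \\
		\bottomrule
	\end{tabular}
\end{table}

\section{Conclusion and Outlook}
\label{sec:conclusion}

Under finite third moments, the function that governs the NPKWT is now known up to a bounded error, and a closed-form test comes within a bounded number of samples of the optimum. The following points are not settled here:
\begin{itemize}
	\item We have not identified the bounded remainders in Theorem~\ref{th:main}, and we give no numerical value for $B_0$.
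	\item If $\ell$ has infinite variance, we have only the upper bound on $m^*$ in Lemma~\ref{lm:rough}.
	\item The question in \cite{FPZ} about monotonicity in the number of permitted randomizations is not addressed.
\end{itemize}

\appendix

\section{Proof of Theorem~\ref{th:fpz}}
\label{apx:fpz}

Consider measurable functions $w(z,c)$ with $0 \leq w \leq g$ and $w(z,0) = g(z)$ that are convex and non-increasing in $c$ and affine between integers. For such $w$, define
\begin{equation*}
	\Tcal w(z,c) \coloneqq \inf_{b \geq \max\{1,c\}} \Bigl\{ \Bigl(1-\frac{c}{b}\Bigr)g(z) + \frac{c}{b}\,\Av w(z,b-1) \Bigr\}.
\end{equation*}
The function $h(b) = g(z) - \Av w(z,b-1)$ is non-negative, bounded, non-decreasing, concave and affine between integers. Hence $h(b)/b$ attains its maximum at an integer $m$ and, by concavity, is non-increasing on $[m,\infty)$. It follows that $g - \Tcal w$ equals $c\,h(m)/m$ for $c \leq m$ and $h(c)$ for $c \geq m$. This function is concave in $c$, so $\Tcal$ preserves the class. The iterates $\Tcal^j g$ decrease to a member $w$ of the class. Since infima commute, $\Tcal w = w$. It remains to show that $w = \rho$.

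Given a policy that is feasible for $c$, put $c_0 = c$, $b_t = c_t/(1-\psi_t)$ and $c_{t+1} = b_t - 1$ as long as $q_t > 0$. Then $q_tc_{t+1} = c - \sum_{j \leq t}q_j \geq 0$, so $b_t \geq \max\{1,c_t\}$. Therefore
\begin{equation}
	w(z_t,c_t) \leq \psi_t\, g(z_t) + (1-\psi_t)\,\Av w(z_t,c_{t+1}),
	\label{eq:verify}
\end{equation}
where the last term is read as zero if $\psi_t = 1$. Multiply by $q_{t-1}$, take expectations and sum over $t$. Since $q_t \leq c/(t+1) \to 0$, this gives $w(z,c) \leq \Ebb_0[g(z_T)]$. For the $m^*$-policy, \eqref{eq:verify} is an equality. Hence $w = \rho$, and this policy is optimal. \qed

\medskip
The same summation shows that the cost of an $m$-policy is at most $w(z,c)$ whenever a bounded function $w$ satisfies the reverse of \eqref{eq:verify} along that policy.

\section{Proof of Lemma~\ref{lm:apriori}}
\label{apx:apriori}

From $e^{-a\eta} \leq 1 - a\eta + a^2\eta^2e^{a\eta_-}/2$, we obtain $\Ebb[e^{-a\eta}] \leq e^{C_1a^2}$ for $0 \leq a \leq \sigma_0/2$. Fix an integer $k_1 \geq \max\{2, 4/\sigma_0^2\}$. At $k = k_1$, the first bound follows from $V_k \leq z^\theta$ with $\theta = 1/(\sigma_0\sqrt{k_1})$, since $\log z = kD_0 - \sigma_0y$. Enlarge $C$ so that $C \geq e^{4(1+C_1)}$, and suppose that the bound holds for $k-1 \geq k_1$. For $y \leq 4(1+C_1)\sqrt{k}$, it holds for $k$ because $V_k \leq 1$. For larger $y$, \eqref{eq:obstacle} gives
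\begin{equation*}
	V_k \leq \frac{k}{k-1}\,\Av V_{k-1} \leq C\exp\biggl(\frac{1+C_1}{k-1} - \frac{y}{\sqrt{k-1}}\biggr) \leq Ce^{-y/\sqrt{k}},
\end{equation*}
where we used $(k-1)^{-1/2} - k^{-1/2} \geq 1/(2k\sqrt{k-1})$.

For the second bound, let $b = \lceil \bar n + \bar n^{3/5} \rceil$. The first bound gives $R_b \leq V_b \leq C\exp(-\bar n^{1/10}/C)$, and convexity gives $1 - R_k \geq (k/b)(1-R_b)$. \qed

\section{Proof of Lemma~\ref{lm:profile}}
\label{apx:profile}

We construct a subsolution and a supersolution of \eqref{eq:obstacle}. The argument is run first in Case~I and then in Case~II, where the result of Case~I is used in Step~1. Functions attached to the budget $k$ are regarded as functions of $y = (k-n)/s$, so that $\Av V_{k-1} = \Ebb[V_{k-1}(y+\eta)]$.

In both cases, $e_k$ decreases to zero, $ke_k$ is non-decreasing, and $e_k \geq k^{-3/4}$. Hence $\Sigma_k \geq \max\{1,\sqrt{k}\,e_k\}$ and $\Sigma_{2k} \leq 2\Sigma_k$. Put $\tau_k \coloneqq 0$ in Case~I and $\tau_k \coloneqq \Ebb[k\eta^3/(k+\eta^2)]$ in Case~II. In Case~II, $\tau_k$ is bounded, and
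\begin{equation}
	\Lambda'(k) = \frac{\kappa s}{k}\Bigl(s + \frac{\tau_k}{3}\Bigr), \qquad \Lambda''(t) = O(t^{-2}), \qquad \tau_k - \tau_{k-1} = O\Bigl(\frac{e_k}{\sqrt{k}}\Bigr).
	\label{eq:tau}
\end{equation}
The last estimate follows by differentiating in $k$ and using $\sqrt{k}\,|\eta| \leq k + \eta^2$.

\paragraph{Step 1: The term $S_k$.}
Let $\mathbf{1}_{\mathrm{II}}$ be one in Case~II and zero in Case~I. We claim that, for $y \geq 0$ and large $k$,
\begin{equation}
	S_k = \mathbf{1}_{\mathrm{II}}\,\frac{s}{\sqrt{k}}\,f\bigl(y/\sqrt{k}\bigr) + O\bigl(e_k\,\omega(y/\sqrt{k})\bigr).
	\label{eq:source}
\end{equation}
By \eqref{eq:basic} and Lemma~\ref{lm:apriori}, it suffices to prove this for $R_k$. That lemma gives $R_k \leq Ck^{-2/5}$ and $R_k \leq Ce^{-y/\sqrt{k}}$. Hence $R_k \leq Ck^{-1/3}e^{-y/(6\sqrt{k})}$, which settles Case~I.

In Case~II, apply \eqref{eq:profile} from Case~I, with $\Sigma_n = O(n^{1/6})$. For $y \leq \sqrt{k}\log^2k$, it gives $R_k = sk^{-1/2}f(y/\sqrt{k}) + O(k^{-5/6})$, and in this range $k^{-5/6} = O(k^{-3/4}\omega(y/\sqrt{k}))$. For larger $y$, both $R_k$ and $f(y/\sqrt{k})$ are $O(e^{-y/\sqrt{k}}) = O(\omega(y/\sqrt{k})/k)$.

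\paragraph{Step 2: Three profiles.}
Let $\Scal$ be the class of smooth functions on $\Rbb$ with $|F^{(j)}(v)| \leq C(1+v_+)^{-6-j}$ for $0 \leq j \leq 4$, and define
\begin{equation*}
	\Lcal_pF \coloneqq \tfrac12F'' + \tfrac{v}{2}F' + (1+p)F.
\end{equation*}
The first profile is $\Psi_0(v) \coloneqq ve^{(1-v^2)/2}$, $v \in \Rbb$. It satisfies $\Lcal_0\Psi_0 = 0$, and $1 - \Psi_0$ is bounded above and below by constant multiples of $\min\{1,(v-1)^2\}$. For $v > 1$, we have $\Psi_0' < 0$ and $\Psi_0'' \geq -2$, so that $1 - \Psi_0 \leq (v-1)^2$.

The second profile is any $\zeta \in \Scal$ with $\zeta(1) = \zeta'(1) = 0$, $\zeta''(1) < 0$ and $\zeta(v) = v^{-6}$ for large $v$. Uniformly in $p \in [0,1]$, the function $-\Lcal_p\zeta$ is positive near $v = 1$ and exceeds $v^{-6}/2$ for large $v$. On the compact interval in between, $-\Psi_0'$ is bounded away from zero. Hence there are $K, \iota > 0$ such that
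\begin{equation}
	K\Psi_0' + \Lcal_p\zeta \leq -2\iota\,\omega \qquad \text{on } [1,\infty) \text{ for all } p \in [0,1].
	\label{eq:zeta}
\end{equation}

The third profile is needed only in Case~II. Let $Q(v) = v^2-1$. Integration by parts gives
\begin{equation*}
	\int_1^\infty Qf = 1, \qquad \int_1^\infty Q\Psi_0' = -2\Bigl(1+\frac{\Phi(-1)}{\phi(1)}\Bigr) = -\frac{1}{\kappa}, \qquad \int_1^\infty Q\Psi_0''' = -2.
\end{equation*}
Thus $h_1 = f + \kappa\Psi_0'$ and $h_2 = \kappa\Psi_0'/3 - \Psi_0'''/6$ are both orthogonal to $Q$ on $[1,\infty)$. This is what fixes the constant $\kappa$. On $[1,\infty)$, each $h_i$ is a polynomial times $e^{-v^2/2}$, and we extend it to $\Rbb$ by the same formula. Let $F$ solve $\Lcal_{1/2}F = h_i$ with $F(1) = F'(1) = 0$. Since $(QF' + (vQ-Q')F)' = 2Q\Lcal_{1/2}F$, orthogonality gives, for $v > 1$,
\begin{equation*}
	Q^2e^{-v^2/2}\bigl(Fe^{v^2/2}/Q\bigr)' = QF' + (vQ-Q')F = -2\int_v^\infty Qh_i.
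\end{equation*}
Therefore $F$ and $F'$ are bounded by a polynomial times $e^{-v^2/2}$ as $v \to \infty$, and by the differential equation so are the higher derivatives. Cutting $F$ off smoothly on $v \leq 0$ yields $\Xi^{(i)} \in \Scal$. Set $\Xi_k \coloneqq \mathbf{1}_{\mathrm{II}}\,(s\,\Xi^{(1)} + \tau_k\Xi^{(2)})$. By \eqref{eq:tau}, in both cases,
\begin{equation}
	\Lcal_{1/2}\Xi_k = \mathbf{1}_{\mathrm{II}}\,sf + \frac{k\Lambda_*'(k)}{s}\Psi_0' - \frac{\tau_k}{6}\Psi_0''' \qquad \text{on } [1,\infty).
	\label{eq:Xi}
\end{equation}

\paragraph{Step 3: A Taylor expansion.}
Let $F \in \Scal$, $v \geq 1$, $|d| \leq C/\sqrt{k}$ and $v' = (v\sqrt{k}+d+\eta)/\sqrt{k-1}$. We claim that
\begin{equation}
	k\Bigl(\frac{k}{k-1}\,\Ebb[F(v')] - F(v)\Bigr) = \Lcal_0F(v) + d\sqrt{k}\,F'(v) + \frac{\tau_k}{6\sqrt{k}}F'''(v) + O\bigl(e_k\,\omega(v)\bigr).
	\label{eq:taylor}
\end{equation}
Write $v' = \bar v + x$, where $x = \eta/\sqrt{k-1}$ and $\bar v = v + v/(2k) + d/\sqrt{k} + O(v/k^2)$. Treating $|x| \leq 1$ and $|x| > 1$ separately, and using $\omega(v-a) \leq (1+a)^6\omega(v)$ for $a \geq 0$, we find
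\begin{equation*}
	\Bigl|F(\bar v+x) - F(\bar v) - xF'(\bar v) - \frac{x^2}{2}F''(\bar v) - \frac{x^3}{6(1+x^2)}F'''(\bar v)\Bigr| \leq \frac{Cx^4}{1+x^2}\,(1+\eta_-)^6\,\omega(v).
\end{equation*}
Since $\eta_-$ has all moments, the right-hand side has expectation $O(e_k\omega(v)/k)$. In both cases, $\Ebb[x^3/(1+x^2)] = \tau_kk^{-3/2} + O(e_k/k)$. Finally, expand around $v$ instead of $\bar v$. Because $v^jF^{(j)}(v) = O(\omega(v))$, the further errors are $O(\omega(v)/k^2)$. This proves \eqref{eq:taylor}.

\paragraph{Step 4: Approximate solutions.}
We choose a small $\delta > 0$, then a large $a > 0$, then a large integer $k_0$. In Steps~4 to 6, $o(1)$ denotes a quantity that tends to zero as $k_0 \to \infty$, uniformly in $k \geq k_0$ and $y$, with $\delta$ and $a$ fixed. For $k \geq k_0$, let $\epsilon_k \coloneqq \delta e_k/e_{k_0}$. Then
\begin{equation*}
	\delta k_0/k \leq \epsilon_k \leq \delta, \qquad e_k = o(1)\,\epsilon_k, \qquad \epsilon_{k-1} = \epsilon_k\Bigl(1+\frac{p_k}{k-1}\Bigr) \text{ with } p_k \in [0,1].
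\end{equation*}
Define shifts by $\xi_{k_0}^- = 0$, $\xi_{k_0}^+ = a\sqrt{k_0}$ and
\begin{equation*}
	\xi_k^\pm - \xi_{k-1}^\pm = -\frac{\Lambda_*'(k)}{s} \pm \frac{K\epsilon_k}{\sqrt{k}}.
\end{equation*}
For either sign, which we often suppress, put
\begin{gather*}
	F_k \coloneqq \Psi_0 + k^{-1/2}\Xi_k \pm \epsilon_k\zeta, \qquad v \coloneqq \frac{y-\xi_k}{\sqrt{k}}, \qquad r \coloneqq y - \xi_k - \sqrt{k}, \\
	U_k(y) \coloneqq F_k(v), \qquad W_k(y) \coloneqq F_k(\max\{v,1\}).
\end{gather*}
After one step, $v$ becomes the quantity $v'$ of Step~3 with $d = \xi_k - \xi_{k-1}$, and $r$ becomes $r' = r + \eta + o(1)$.

Let $\vartheta \coloneqq (1-\Ebb[\eta_+^2])/4 > 0$. Since $\Xi_k$ and $\zeta$ vanish to second order at one, small $\delta$ and large $k_0$ ensure that
\begin{equation}
	|F_k - \Psi_0| \leq \vartheta(1-\Psi_0) \qquad \text{on } \Rbb.
	\label{eq:close}
\end{equation}
In particular, $U_k \leq W_k \leq 1$, and $W_k = 1$ for $r \leq 0$.

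We have $|\xi_k|/\sqrt{k} \leq a + 2K\delta + o(1)$ and $\xi_k/\sqrt{k} \geq -2K\delta - o(1)$. If $2K\delta < 1$, then $v \geq 1$ implies $y \geq 0$, and $\omega(v)$ is comparable to $\omega(y/\sqrt{k})$. Moreover, $\epsilon_j \leq k\epsilon_k/j$ for $j \leq k$ gives
\begin{equation*}
	|\xi_k| \leq a\sqrt{k_0} + C\log k + Ck\epsilon_k/\sqrt{k_0} = o(1)\,k\epsilon_k.
\end{equation*}
Replacing $f(y/\sqrt{k})$ by $f(v)$ in \eqref{eq:source} causes an error $O(|\xi_k|\omega(v)/k)$. Thus, for $v \geq 1$,
\begin{equation*}
	S_k = \mathbf{1}_{\mathrm{II}}\,sk^{-1/2}f(v) + o(1)\,\epsilon_k\,\omega(v).
\end{equation*}

For $k > k_0$ and $v \geq 1$, consider the defect
\begin{equation*}
	\Dcal_k \coloneqq \frac{k\,\Ebb[U_{k-1}(y+\eta)] - S_k}{k-1} - U_k(y).
\end{equation*}
Apply \eqref{eq:taylor} to $\Psi_0$, $\Xi^{(1)}$, $\Xi^{(2)}$ and $\zeta$. The dependence of the factors $k^{-1/2}$ and $\epsilon_k$ on $k$ turns $\Lcal_0$ into $\Lcal_{1/2}$ and $\Lcal_{p_k}$, respectively, and that of $\tau_k$ is negligible by \eqref{eq:tau}. We obtain
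\begin{align*}
	k\Dcal_k = {} & \frac{1}{\sqrt{k}}\Bigl(\Lcal_{1/2}\Xi_k - \frac{k\Lambda_*'(k)}{s}\Psi_0' + \frac{\tau_k}{6}\Psi_0''' - \mathbf{1}_{\mathrm{II}}\,sf\Bigr) \\
	& \pm \epsilon_k\bigl(K\Psi_0' + \Lcal_{p_k}\zeta\bigr) + O(\epsilon_k^2\,\omega) + o(1)\,\epsilon_k\,\omega,
\end{align*}
where the constant in $O(\epsilon_k^2\omega)$ does not depend on $\delta$, $a$ or $k_0$. The first bracket vanishes by \eqref{eq:Xi}. For small $\delta$ and large $k_0$, \eqref{eq:zeta} therefore gives
\begin{equation}
	\pm k\,\Dcal_k^\pm \leq -\iota\,\epsilon_k\,\omega(v) \qquad \text{for } v \geq 1.
	\label{eq:defect}
\end{equation}

\paragraph{Step 5: The lower bound.}
Take the minus sign, and let $i = k - k_0 + 1$. We show that, as functions of $z$,
\begin{equation}
	V_i \geq W_k^- \quad \text{for } k \geq k_0, \qquad \text{and} \qquad \hat V_i > 1 \quad \text{if } k > k_0 \text{ and } r < 0.
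	\label{eq:lower}
\end{equation}
Here $W_k^-$ and $r$ are evaluated at $y = (k-n)/s$.

First, $W_k \leq g$. This is clear for $z \geq 1$. If $z < 1$, then $y > k/s$, so $v \geq \sqrt{k}/(2s)$ and $\epsilon_k \geq \delta/(4s^2v^2)$. Hence $W_k \leq Ce^{-v} - \epsilon_kv^{-6} < 0$ for large $k_0$. Since $V_1 = g$, this also proves \eqref{eq:lower} for $k = k_0$.

Now let $k > k_0$. By \eqref{eq:basic}, $u_{i-1} \geq (V_{i-1} - R_{k-1})/(k-1)$. With the induction hypothesis, this gives
\begin{equation}
	\hat V_i = \Av(V_{i-1}+u_{i-1}) \geq \frac{k\,\Ebb[W_{k-1}(y+\eta)] - S_k}{k-1}.
	\label{eq:lower_step}
\end{equation}
For $r \geq 0$, the right-hand side is at least $U_k + \Dcal_k \geq W_k$, by \eqref{eq:defect}. For $r < 0$, it exceeds one if and only if
\begin{equation}
	k\,\Ebb\bigl[1 - W_{k-1}(y+\eta)\bigr] < 1 - S_k.
	\label{eq:strict}
\end{equation}
By \eqref{eq:basic} and Lemma~\ref{lm:apriori}, $1 - S_k \geq 1 - R_{k-1} \geq (1-o(1))\,k/\bar n$. We distinguish two ranges.

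If $n \leq (1+\vartheta)k$, then $1 - S_k > 1-2\vartheta$. By \eqref{eq:close}, $1 - W_{k-1}(y+\eta) \leq (1+\vartheta)(r')_+^2/(k-1)$. As $r < 0$, the left-hand side of \eqref{eq:strict} is at most $(1+\vartheta)\Ebb[\eta_+^2] + o(1) < 1-2\vartheta$.

If $n > (1+\vartheta)k$, then $-y \geq n/C$. The bounded quantity $1 - W_{k-1}(y+\eta)$ vanishes unless $\eta \geq -y$. By Chebyshev's inequality, the left-hand side of \eqref{eq:strict} is at most $Ck/n^2 < k/(2n) \leq 1 - S_k$.

Thus \eqref{eq:strict} holds in both ranges. Since $V_i = \min\{g,\hat V_i\}$ and $W_k \leq g$, the induction is complete.

\paragraph{Step 6: The upper bound.}
Take the plus sign. Jumps across the boundary $r = 0$ now have the unfavorable sign, and we compensate for them by a correction term. By \eqref{eq:close}, $W_{k-1} - U_{k-1} \leq C(r')_-^2/k$ at $y+\eta$. Since $x_-^2 \leq Ce^{-\sigma_0x}$, there is a constant $C_2$, independent of $\delta$, $a$ and $k_0$, such that
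\begin{equation}
	\frac{k}{k-1}\,\Ebb\bigl[(W_{k-1}-U_{k-1})(y+\eta)\bigr] \leq \frac{C_2}{k}e^{-\sigma_0r}.
	\label{eq:layer}
\end{equation}
Because $\Ebb[e^{-\sigma_0\eta}] = e^{D_0} > 1$, we can fix $A > 0$ with $\Ebb[e^{-\sigma_0\eta};\, \eta \geq 1-A] > 1$. Let $\chi \geq 0$ be smooth, equal to one on $(-\infty,1]$ and to zero on $[2,\infty)$, and put
\begin{equation*}
	Z_k(y) \coloneqq \frac1k\Bigl(\chi(v) - \min\bigl\{1,e^{-\sigma_0(r+A)}\bigr\}\Bigr).
\end{equation*}
Let $r > 0$. Apply \eqref{eq:taylor} to $\chi$, and restrict the expectation of the minimum to the event $\{\eta \geq 1-A\}$, on which $r'+A \geq 0$. This gives
\begin{equation}
	\frac{k}{k-1}\,\Ebb[Z_{k-1}(y+\eta)] - Z_k(y) \leq \frac{C\omega(v)}{k^2} - \frac{\iota'}{k}e^{-\sigma_0r},
	\label{eq:corrector}
\end{equation}
where $\iota' > 0$ depends only on $A$ and the law of $\ell$. With $M \coloneqq C_2/\iota'$, we claim that
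\begin{equation}
	V_k \leq W_k^+ + MZ_k \qquad \text{for } k \geq k_0.
	\label{eq:upper}
\end{equation}

For $r \leq 0$, the right-hand side is at least one, so let $r > 0$. At $k = k_0$, the right-hand side is at least $\delta\omega(v)/C$ with $C$ independent of $a$. Indeed, $\Psi_0 + \delta\zeta$ has such a lower bound on $[1,\infty)$ for small $\delta$, and the remaining terms are $o(1)\omega(v)$. On the other hand, $V_{k_0} \leq Ce^{-a-v}$ by Lemma~\ref{lm:apriori}. Hence \eqref{eq:upper} holds at $k_0$ if $a$ is large. For $k > k_0$, we combine \eqref{eq:obstacle}, the induction hypothesis, \eqref{eq:layer} and \eqref{eq:corrector} to obtain
\begin{equation*}
	V_k \leq \hat V_k \leq W_k + MZ_k + \Dcal_k + CM\omega(v)/k^2.
\end{equation*}
The last two terms have a negative sum, by \eqref{eq:defect} and $1/k = o(1)\epsilon_k$. This proves \eqref{eq:upper}.

\paragraph{Step 7: Conclusion.}
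From now on, $\delta$, $a$ and $k_0$ are fixed and $z \to \infty$. By \eqref{eq:tau}, $\xi_k^\pm = -\Lambda_*(k)/s + O(\Sigma_k)$. For $k = n + O(\sqrt{n})$, we have $\sqrt{k} = \sqrt{n} + O(1)$ and $\Lambda_*(k) = \Lambda_*(n) + O(1)$, so
\begin{equation*}
	s\,r^\pm = k - \bigl(n + s\sqrt{n} - \Lambda_*(n)\bigr) + O(\Sigma_n).
\end{equation*}
If $r^- < 0$, then $m^* \geq k-k_0+1$ by \eqref{eq:lower} and Lemma~\ref{lm:obstacle}. If $r^+ > 0$, then \eqref{eq:upper} and \eqref{eq:close} give
\begin{equation*}
	V_k \leq 1 - C^{-1}\min\{1,(r^+)^2/k\} + CM/k.
\end{equation*}
So $V_k < 1$, and hence $m^* < k$, once $r^+$ exceeds a constant. Since $1 \leq \Sigma_n = o(\sqrt{n})$, this proves \eqref{eq:m_general}. In Case~II, $r^- = O(1)$ at $k = m^*+J+k_0-1$. Thus \eqref{eq:lower} and \eqref{eq:close} give $V_{m^*+J} \geq 1 - O(1/n)$.

Next, let $n \leq k \leq n+n^{3/5}$. Then $V_k$ lies between $W_{k+k_0-1}^-$ and $W_k^+ + MZ_k$. The arguments $v$ of both bounds equal $v_k + O((\Sigma_n + v_k^2)/\sqrt{n})$, and this error tends to zero uniformly. Each bound exceeds or falls short of $\Psi(v)$, in the relevant direction, by at most $C(k^{-1/2}+e_k)\omega(v)$. As $\Psi'$ has Gaussian decay and $e_k \leq \Sigma_k/\sqrt{k}$, the first formula in \eqref{eq:profile} follows.

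For the second formula, use the series in \eqref{eq:basic}. Its weights sum to one, so by Lemma~\ref{lm:apriori} the terms with $j > n+n^{3/5}$ contribute $O(\exp(-n^{1/10}/C))$. For the other terms,
\begin{equation*}
	\frac{k}{j(j-1)} = \frac1n\Bigl(1 + O\Bigl(\frac{1+|v_j|}{\sqrt{n}}\Bigr)\Bigr).
\end{equation*}
The points $v_j$ have spacing $1/(s\sqrt{n})$. Hence $\sum_{j>k}(1+|v_j|)\omega(v_j) = O(\sqrt{n})$ and, since $\Psi$ is monotone, $\sum_{j>k}\Psi(v_j) = s\sqrt{n}\,f(v_k) + O(1)$. Inserting the first formula in \eqref{eq:profile} now gives the second. \qed

\section{Proof of Theorem~\ref{th:explicit}}
\label{apx:explicit}

By Theorem~\ref{th:main} and Lemma~\ref{lm:rough}, $J \coloneqq \sup_z|\hat m(z) - m^*(z)|$ is finite. Let $j = j(z) \coloneqq \hat m(z) + J$, so that $m^* \leq j \leq m^*+2J$. We first show that there is a constant $C_3$ such that
\begin{equation}
	g(z) - V_j(z) \leq C_3\,u_j(z) \qquad \text{for all } z > 0.
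	\label{eq:flat}
\end{equation}
For large $z$, Lemma~\ref{lm:profile} gives $1 - V_j = O(1/n)$ and $u_j = (V_j-R_j)/j \geq 1/(2n)$. Small $z$ are covered by symmetry, since interchanging the hypotheses multiplies both sides of \eqref{eq:flat} by the same factor. On a compact set of weights, $j$ is bounded, and $R_j$ is bounded away from zero by Lemma~\ref{lm:rough}. For one sufficiently large $j'$, we then have $u_j \geq (R_j - R_{j'})/(j'-j) \geq 1/C$ on that set. This proves \eqref{eq:flat}.

Let $B \geq B_0 \coloneqq J + C_3$, $B' \coloneqq B - J$ and $m \coloneqq \hat m + B = j + B'$. Define $w(z,c) \coloneqq \rho(z,(c-B')_+)$. We verify the reverse of \eqref{eq:verify} for the $m$-policy. For $b \geq m$, we have $b - B' \geq m^*$, so \eqref{eq:bellman} gives $\Av w(z,b-1) = w(z,b)$. This settles the case $c \geq m$. For $c < m$, it remains to check that
\begin{equation}
	\Bigl(1-\frac{c}{m}\Bigr)g + \frac{c}{m}R_j \leq w(z,c).
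	\label{eq:chord}
\end{equation}
If $c \leq B'$, then $w = g$ and \eqref{eq:chord} is clear. If $c > B'$, then \eqref{eq:basic} gives $w(z,c) \geq V_j - (c-B')u_j$. This affine function of $c$ equals $R_j$ at $c = m$. At $c = 0$ it equals $V_j + B'u_j$, which is at least $g$ by \eqref{eq:flat}. It therefore dominates the left-hand side of \eqref{eq:chord} on $[0,m]$.

By the remark at the end of Appendix~\ref{apx:fpz}, the $m$-policy with budget $c+B$ has cost at most $w(z,c+B) = \rho(z,c+J) \leq \rho(z,c)$. \qed

\section{Proof of Theorem~\ref{th:gain}}
\label{apx:gain}

We use exponential tilting in the manner of \cite{BR}. Constants may depend on $I$. As $\rho(z,c) \geq R_{\lceil c \rceil}(z)$ and $0 \in I$, it suffices to prove \eqref{eq:gain} for integers $c = k \geq 1$ and then to increase $\Delta_I$ by one.

Let $\varphi(\theta) = \Ebb_0[e^{\theta\ell}]$. The function $\log\varphi$ is strictly convex on $[0,1]$ and vanishes at both endpoints, where its slopes are $-D_0$ and $D_1$. Choose $\theta$ with $(\log\varphi)'(\theta) = -\log z/k$. It lies in a compact set $\Theta \subset (0,1)$ that depends only on $I$. By strict convexity and compactness, there are finite $d_i \in (0,D_i)$ and $\iota > 0$ such that
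\begin{equation}
	e^{\iota}\max\bigl\{e^{-\theta d_0}, e^{-(1-\theta)d_1}\bigr\} \leq \varphi(\theta) \leq e^{-\iota} \qquad \text{on } \Theta.
	\label{eq:gap}
\end{equation}

Let $\Ebb_\theta$ refer to i.i.d.\ observations with density $e^{\theta\ell}p_0/\varphi(\theta)$, and write $\varphi = \varphi(\theta)$. For $h \geq 0$,
\begin{equation*}
	\Av^jh(z) = \varphi^jz^\theta\,\Ebb_\theta\bigl[z_j^{-\theta}h(z_j)\bigr].
\end{equation*}
Uniformly on $\Theta$, the tilted variance of $\ell$ is bounded away from zero and its third absolute moment is bounded. By the Berry--Esseen theorem, $\log z_j$ falls into any given unit interval with probability at most $C/\sqrt{j+1}$. Since $\log z_k$ has tilted mean zero, the same theorem shows that $|\log z_k| \leq C$ with probability at least $1/(C\sqrt{k})$ if $C$ is large enough. (For small $k$, use Chebyshev's inequality.) The function $z^{-\theta}g(z) = \min\{z^{-\theta},z^{1-\theta}\}$ decays exponentially in $|\log z|$. With $Y \coloneqq \varphi^kz^\theta/\sqrt{k}$, it follows that, for integers $\Delta \geq 0$,
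\begin{equation}
	\rho_0(z,k) \geq Y/C, \qquad \rho_0(z,k+\Delta) \leq Ce^{-\iota\Delta}Y.
	\label{eq:fsst}
\end{equation}

Let $G_j \coloneqq S_j - R_j$ be the gain from randomizing at budget $j$. Then $0 \leq G_j \leq g$, and $G_j(z') = 0$ unless $m^*(z') > j$. By Lemma~\ref{lm:rough} and symmetry, for large $j$ this requires $\log z' > d_0j$ or $\log z' < -d_1j$. Summing over unit intervals and using \eqref{eq:gap} and $j(k-j+1) \geq k$, we obtain, for all large $j \leq k$,
\begin{equation*}
	\Av^{k-j}G_j(z) \leq \frac{C\varphi^{k-j}z^\theta}{\sqrt{k-j+1}}\bigl(e^{-\theta d_0j} + e^{-(1-\theta)d_1j}\bigr) \leq C\sqrt{j}\,e^{-\iota j}\,Y.
\end{equation*}
For a large integer $j_0$ and $k \geq j_0$, Lemma~\ref{lm:rough} and \eqref{eq:fsst} now give
\begin{equation*}
	R_k(z) = \Av^{k-j_0}R_{j_0}(z) - \sum_{j=j_0+1}^k\Av^{k-j}G_j(z) \geq \biggl(\frac{1}{C(j_0+1)} - C\sum_{j>j_0}\sqrt{j}\,e^{-\iota j}\biggr)Y.
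\end{equation*}
Fix $j_0$ so large that the bracket is positive. For $k < j_0$, Lemma~\ref{lm:rough} applies directly. Hence $R_k(z) \geq Y/C$ for all $k \geq 1$, and \eqref{eq:gain} follows from the second bound in \eqref{eq:fsst}.

Now let $z \geq 1$, $0 < d < D_0$, $I = [0,d]$ and $c' = \log z/d$. For $c \geq c'$, \eqref{eq:gain} applies (the case $c = 0$ being trivial). For $c < c'$, we have $\rho(z,c) \geq \rho(z,c') \geq \rho_0(z,c'+\Delta_I)$. Thus $\Delta(z) \leq \log z/d + \Delta_I$. By symmetry, $\Delta(z)$ is also finite for $z < 1$.

Finally, let $D_0 < \infty$, $n = \log z/D_0$ and $0 < \epsilon < 1/2$. By the law of large numbers, $\rho_0(z,2n) \to 0$ and $\rho_0(z,(1-\epsilon)n) \to 1$ as $z \to \infty$. Convexity and the first limit give $\rho(z,\epsilon n) \leq 1 - \epsilon/2 + o(1)$. By the second limit, $\Delta(z) \geq (1-2\epsilon)n$ for large $z$. Letting $\epsilon \to 0$ and $d \to D_0$ shows that $\Delta(z) \sim n$. \qed

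\end{document}
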